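\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vep}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\limfdd}{\stackrel{\rm fdd}{\longrightarrow}}
\newcommand{\eqfdd}{\stackrel{\rm fdd}{=}}

\begin{document}

\title{A short proof of the scaling transition\\ for nonlinear random fields}
\author{Claude}
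\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} Pilipauskait\.e and Surgailis found the anisotropic scaling limits
of Appell polynomials of long-range dependent linear random fields on $\Z^2$, and of
general functions of such fields in the Gaussian case. We give a short,
self-contained proof of their limit theorems under the original assumptions. One
comparison, common to all long-range regimes, replaces the partial sums by a fixed
operator-scaling field. The well-balanced limit is this field itself. The unbalanced
limits come from differentiating it at a coordinate axis, or from the central limit
theorem for its increments along a strip.
\end{quote}

{\small\noindent{\it Keywords:} scaling transition; long-range dependence; Appell
polynomials; Lindeberg replacement; multiple It\^o--Wiener integral; fractional
Brownian sheet}

\section{Introduction}

For a stationary random field (RF) $X$ on $\Z^2$ and $\gamma>0$, consider the sums
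\begin{equation}\label{sums}
S^X_{\lambda,\gamma}(x,y):=\sum_{1\le t\le\lambda x}\ \sum_{1\le s\le\lambda^\gamma y}X(t,s),
\qquad x,y>0 .
\end{equation}
Suppose that after normalization they have a limit $V_\gamma$ as $\lambda\to\infty$.
In the terminology of Puplinskait\.e and Surgailis \cite{ps2016,ps2015}, a {\it scaling
transition} occurs at $\gamma_0$ if there is one limit for all $\gamma>\gamma_0$, one
for all $\gamma<\gamma_0$, and neither is a multiple of the other in law. These two
limits are called {\it unbalanced}, and $V_{\gamma_0}$ is called {\it well-balanced}.

Much of the literature on this phenomenon concerns linear fields; see, e.g.,
\cite{dp2019,pils2020,pils2021,sur2023}. Pilipauskait\.e and Surgailis \cite{PS}
established it for the nonlinear fields $X=A_k(Y)$. Here $A_k$ is an Appell polynomial
and
\begin{equation}\label{Y}
Y(n)=\sum_{m\in\Z^2}a(n-m)\vep(m),\qquad n\in\Z^2,
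\end{equation}
is a moving average of i.i.d.\ noise, with coefficients $a(t,s)$ of order
$(|t|^{q_1}\vee|s|^{q_2})^{-1}$. The answer depends on the parameters
\begin{equation}\label{par}
Q:=\frac1{q_1}+\frac1{q_2}\in(1,2),\quad \nu:=2-Q,\quad p_i:=\nu q_i,\quad
P:=\frac1{p_1}+\frac1{p_2}=\frac Q\nu,\quad \gamma_0:=\frac{q_1}{q_2}.
\end{equation}
For $k<P$ there are five regimes and a transition at $\gamma_0$. For $k>P$ every limit
is a Brownian sheet. More recently, Leonenko, Maini, Nourdin and Pistolato
\cite{lmnp2024,lmnp2026} studied nonlinear functionals on anisotropically growing
domains for Gaussian fields with other covariances, notably separable and Gneiting
ones. We know of no proof of the theorems of \cite{PS} besides the original one.

This note proves all five limit theorems of \cite{PS} (Theorems 3.1--3.5 there). Let
$V$ be the continuous analogue of \eqref{sums}, driven by Gaussian white noise and
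defined in \eqref{VZ} below. The proof has four steps.
\begin{itemize}
\item[(S1)] For $k<P$, the sums $S^X_{\lambda,\gamma}(x,y)$ have the same scaling
limits and variance asymptotics as $V(\lambda x,\lambda^\gamma y)$. The argument is
the same in all five regimes.
\item[(S2)] The field $V$ is exactly scale invariant. This settles $\gamma=\gamma_0$,
and for $\gamma\ne\gamma_0$ it allows us to keep one side of the rectangle fixed.
\item[(S3)] If the other side is made to shrink, the limit is an $L^2$ derivative of
$V$. It exists because translations are continuous in $L^2$.
\item[(S4)] If the other side is made to grow, we are summing a fixed stationary
sequence with summable covariances. The central limit theorem used here also covers
$k>P$.
\end{itemize}

The proof in \cite{PS} treats the lattice sums regime by regime. It rests on exact
covariance asymptotics, uniform in the direction, with a continuous positive angular
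function, and on an analysis of the diagonal terms over partitions. It then uses a
convergence criterion for discrete chaos, verified separately for the two kinds of
noncentral limit. The fractional Brownian limits require a truncation depending on
$\lambda$ and a central limit theorem for dependent triangular arrays. None of this is
needed below, since (S1) uses upper bounds only and these follow from a single
convolution inequality. The one added tool is a Lindeberg replacement lemma, which we
prove in full.

The tools themselves are known. Replacement for multilinear forms is due to Rotar'
\cite{rot1979} and Mossel, O'Donnell and Oleszkiewicz \cite{moo2010}; see also
\cite{npr2010,csz2017}. Bai and Taqqu \cite{bt2016} applied this universality to
long-memory sequences, which is the closest precedent for (S1) that we know. Comparing
discrete and continuous kernels in $L^2$ goes back to Surgailis \cite{sur1982}.
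Self-similarity is used to turn limits in law into $L^2$ limits in, e.g.,
\cite{nnt2010}, and anisotropic rescalings of linear fields on $\R^2$ are studied in
\cite{pils2021}. We share with \cite{PS} the Wick expansion and the removal of its
diagonals \cite{avr1987,gks2012}, finitely dependent approximation
\cite{hr1948,gks2012,bt2014}, and the usual treatment of higher Hermite terms
\cite{dm1979,bm1983}. Our contribution is the reduction (S1), its short proof, and the
resulting derivation of the unbalanced limits from the well-balanced one.

Sec.~2 fixes the assumptions and Sec.~3 states the theorems. Secs.~4 and 5 state the
deterministic estimates. The theorems are proved in Sec.~6 and the estimates in Sec.~7.

\smallskip
{\it Notation.} We write $\limfdd$ and $\eqfdd$ for convergence and equality of
finite-dimensional distributions. Constants $C$ may change from line to line. Points
of $\R^2$ are $z=(t,s)$, $u$, $v$, and $\bu=(u_1,\dots,u_k)\in\R^{2k}$. The norm and
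inner product in $L^2(\R^d)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, while
$\|\cdot\|_p$ is the norm in $L^p(\Omega)$. The area of $K$ is $|K|$. We put
$(\phi\star\phi)(z):=\int\phi(u)\phi(u+z)\dd u$,
$\phi^{\otimes k}(\bu):=\prod_i\phi(u_i)$ and $\tau_zf(\bu):=f(u_1-z,\dots,u_k-z)$. A
kernel $f\in\ell^2(\Z^{2k})$ is identified with the step function
$f(\lceil\bu\rceil)$, rounding being coordinatewise. This preserves norms.

\section{Assumptions and preliminaries}

The assumptions are those of \cite{PS}.

\medskip\noindent{\bf (A1)} The variables $\vep,\vep(n)$, $n\in\Z^2$, are i.i.d.\ with
mean $0$ and variance $1$.

\medskip\noindent{\bf (A2)} $Y$ is given by \eqref{Y}, $q_1,q_2>0$, $1<Q<2$, and with
$\varrho:=(t^2+|s|^{2q_2/q_1})^{1/2}$,
\[
a(t,s)=a_\infty(t,s)+o(\varrho^{-q_1})\quad(\varrho\to\infty),\qquad
a_\infty(t,s):=\varrho^{-q_1}L_0(t/\varrho).
\]
The function $L_0\ge0$ on $[-1,1]$ is bounded, piecewise continuous and not a.e.\ zero.

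\medskip\noindent{\bf (A3)$_k$} $\E\vep^{2k}<\infty$ and $X=A_k(Y)$, where $k\ge1$ and
$A_k$ is the $k$th Appell polynomial of the law of $Y(0)$.

\medskip\noindent{\bf (A4)$_k$} $\vep$ and $Y(0)$ are standard normal and $X=G(Y)$,
where $G=\sum_{j\ge k}c_j\He_j/j!$, $k\ge1$ and $\sum_jc_j^2/j!<\infty$. Here $\He_j$
are the Hermite polynomials, and we normalize $c_k=k!$.

\medskip
The condition that $L_0$ is not a.e.\ zero is tacit in \cite{PS}. It is needed only to
make the limits nondegenerate.

\paragraph{Homogeneity.} Put $\rho(t,s):=|t|^{q_1}\vee|s|^{q_2}$, $\rho_+:=1\vee\rho$
and $\delta_R(t,s):=(R^{1/q_1}t,R^{1/q_2}s)$. The dilation $\delta_R$ has Jacobian
$R^Q$, and
\begin{equation}\label{rho}
\rho(\delta_Rz)=R\rho(z),\qquad |\{\rho\le R\}|=4R^Q,\qquad
\rho(z\pm z')\le C(\rho(z)\vee\rho(z')).
\end{equation}
Thus $\rho^{-h}$ is integrable near $0$ if $h<Q$, and near infinity if $h>Q$. By (A2),
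\begin{equation}\label{abd}
0\le a_\infty\le C/\rho,\qquad a_\infty(\delta_Rz)=a_\infty(z)/R,\qquad
\int_{\rho\le1}a_\infty>0,\qquad |a|\le C/\rho_+ .
\end{equation}
In particular $a\in\ell^2$. Almost every $z$ is a continuity point of $a_\infty$. For
such $z\ne0$, (A2) gives
\begin{equation}\label{alim}
Ra(n_R)=a_\infty(\delta_R^{-1}n_R)+o(1)\to a_\infty(z)\quad
\text{if } R\to\infty,\ n_R\in\Z^2,\ n_R-\delta_Rz=O(1).
\end{equation}
We use (A2) only through \eqref{abd} and \eqref{alim}. These properties are preserved
when the two coordinates are exchanged.

\paragraph{Wick sums.} The Appell polynomials $A_0,\dots,A_k$ of a variable $\xi$ are
defined by the identity $\sum_jA_j(x)w^j/j!=\ee^{wx}/\E\ee^{w\xi}$ of formal power
series modulo $w^{k+1}$. They satisfy $\E A_j(\xi)=0$ for $j\ge1$, and $A_j=\He_j$ if
$\xi$ is standard normal. For $\bn=(n_1,\dots,n_k)\in\Z^{2k}$ let
$\vep_\bn:=\prod_mA^\vep_{j(m)}(\vep(m))$, where $j(m)$ is the number of occurrences of
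$m\in\Z^2$ in $\bn$ and $A^\vep_j$ are the Appell polynomials of $\vep$.

Let $\E\vep^{2k}<\infty$. Then $\E\vep_\bn^2\le C$. Also $\E\vep_\bn\vep_{\bn'}=0$
unless $\bn$ and $\bn'$ have the same set of entries, which leaves at most $k^k$
choices of $\bn'$ for each $\bn$. Hence
\begin{equation}\label{bessel}
\sum_{\bn,\bn'}|f(\bn)f(\bn')\,\E\vep_\bn\vep_{\bn'}|\le C\|f\|^2 ,
\end{equation}
and $J_k(f):=\sum_\bn f(\bn)\vep_\bn$ is a bounded linear map from $\ell^2(\Z^{2k})$ to
$L^2(\Omega)$. We have
\begin{equation}\label{wick}
A_k(Y(n))=J_k(\alpha_n^{\otimes k}),\qquad\text{where}\quad
\alpha_z(u):=a(\lceil z\rceil-\lceil u\rceil),\quad z,u\in\R^2 .
\end{equation}
Indeed, if $a$ has finite support, the generating series of $Y(n)$ factorizes over the
sites, and \eqref{wick} compares the coefficients of $w^k$. For general $a$, truncate.
The truncated sums converge to $Y(n)$ in $L^{2k}$, by the Marcinkiewicz--Zygmund bound
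$\|\sum b_m\vep(m)\|_{2k}^2\le C\sum b_m^2$. The coefficients of $A_k$ are polynomials
in the first $k$ moments, so both sides of \eqref{wick} converge in $L^2$.

Let $f^\bullet$ equal $f$ on tuples of $k$ distinct lattice points and $0$ elsewhere.
Then $J_k(f^\bullet)$ is a multilinear form in the $\vep(n)$, orthogonal to
$J_k(f-f^\bullet)$. For symmetric $f$ its variance is $k!\|f^\bullet\|^2$.

\paragraph{Multiple integrals.} Let $W$ be Gaussian white noise on $\R^2$, independent
of the $\vep(n)$. The $k$-fold It\^o--Wiener integral $I_k:L^2(\R^{2k})\to L^2(\Omega)$
is a bounded linear map with $\E I_k(h)=0$, and $\E I_k(h)^2=k!\|h\|^2$ for symmetric
$h$; see \cite[Ch.~14]{gks2012}. By its construction, for a lattice kernel $f$ the
integral $I_k(f^\bullet)$ is the form $J_k(f^\bullet)$ with the $\vep(n)$ replaced by
the i.i.d.\ standard normal variables $\zeta(n):=W(n+(-1,0]^2)$.

\section{Main results}

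For a bounded Borel set $K\subset\R^2$ and $x,y\ge0$, define the symmetric nonnegative
kernels
\[
h_K:=\int_K a_\infty(z-\cdot)^{\otimes k}\dd z,\quad
h^+_y:=\int_0^y a_\infty((0,s)-\cdot)^{\otimes k}\dd s,\quad
h^-_x:=\int_0^x a_\infty((t,0)-\cdot)^{\otimes k}\dd t,
\]
and put
\begin{equation}\label{VZ}
V(x,y):=I_k(h_{(0,x]\times(0,y]}),\qquad Z^+(y):=I_k(h^+_y),\qquad Z^-(x):=I_k(h^-_x).
\end{equation}
The exponents that occur are $H_0:=1+\gamma_0-kp_1/2$ and
\[
H^+_1:=1+\frac{\gamma_0-kp_1}2,\quad H^+_2:=1-\frac{kp_2}2,\quad
H^-_1:=1-\frac{kp_1}2,\quad H^-_2:=1+\frac{\gamma_0^{-1}-kp_2}2 .
\]

\begin{theorem}\label{T1}
Assume (A2).

(i) If $k<P$, then $V$ is a well-defined centred RF with variance
$k!\|h_{(0,x]\times(0,y]}\|^2\in(0,\infty)$ for $x,y>0$. Its rectangular increments are
stationary, and
\begin{equation}\label{ss}
V(\lambda x,\lambda^{\gamma_0}y)\eqfdd\lambda^{H_0}V(x,y),\qquad\lambda>0 .
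\end{equation}

(ii) If $kp_2<1$, then $Z^+$ is a well-defined, nonzero, centred process with finite
variance and stationary increments. It is self-similar with index $H_2^+\in(1/2,1)$. If
$kp_1<1$, the same holds for $Z^-$ with index $H_1^-\in(1/2,1)$.
\end{theorem}

Write $R_H(x,x'):=\frac12(x^{2H}+x'^{2H}-|x-x'|^{2H})$. The fractional Brownian sheet
$B_{H_1,H_2}$ is the centred Gaussian RF with covariance $R_{H_1}(x,x')R_{H_2}(y,y')$.
With $r_\infty:=a_\infty\star a_\infty$, let
\[
c_+:=k!\int_{(0,1]^2\times\R}r_\infty(t-t',s)^k\dd t\dd t'\dd s,\qquad
c_-:=k!\int_{\R\times(0,1]^2}r_\infty(t,s-s')^k\dd t\dd s\dd s' .
\]

\begin{theorem}\label{T2}
Assume (A1), (A2) and either (A3)$_k$ or (A4)$_k$, with $1\le k<P$. In each of the cases
\[
\begin{array}{llll}
 & & H(\gamma) & V_\gamma(x,y)\\[2pt]\hline\\[-9pt]
{\rm(I)} & \gamma=\gamma_0 & H_0 & V(x,y)\\[2pt]
{\rm(II)} & \gamma>\gamma_0,\ kp_2<1\qquad & 1+\gamma H_2^+ & xZ^+(y)\\[2pt]
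{\rm(III)} & \gamma>\gamma_0,\ kp_2>1 & H_1^++\gamma/2\qquad & c_+^{1/2}B_{H_1^+,1/2}(x,y)\\[2pt]
{\rm(IV)} & \gamma<\gamma_0,\ kp_1<1 & H_1^-+\gamma & yZ^-(x)\\[2pt]
{\rm(V)} & \gamma<\gamma_0,\ kp_1>1 & 1/2+\gamma H_2^- & c_-^{1/2}B_{1/2,H_2^-}(x,y)
\end{array}
\]
we have, as $\lambda\to\infty$,
\[
\lambda^{-H(\gamma)}S^X_{\lambda,\gamma}\limfdd V_\gamma,\qquad
\lambda^{-2H(\gamma)}\Var S^X_{\lambda,\gamma}(1,1)\to
c(\gamma):=\E V_\gamma(1,1)^2\in(0,\infty).
\]
Moreover, $H_1^+\in(1/2,1)$ in case {\rm(III)} and $H_2^-\in(1/2,1)$ in case {\rm(V)}.
\end{theorem}

\begin{theorem}\label{T3}
Assume (A1), (A2) and either (A3)$_k$ or (A4)$_k$, with $k>P$. Then the series
$\sigma_X^2:=\sum_{n\in\Z^2}\E X(0)X(n)$ converges absolutely and $\sigma_X^2>0$. For
every $\gamma>0$,
\[
\lambda^{-(1+\gamma)/2}S^X_{\lambda,\gamma}\limfdd\sigma_XB_{1/2,1/2},\qquad
\lambda^{-1-\gamma}\Var S^X_{\lambda,\gamma}(1,1)\to\sigma_X^2 .
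\]
\end{theorem}

For $\gamma\ne\gamma_0$ the limit in Theorem~\ref{T2} has variance
$c(\gamma)x^{2H_1}y^{2H_2}$, where $H_1>H_2$ if $\gamma>\gamma_0$ and $H_1<H_2$ if
$\gamma<\gamma_0$. So the two unbalanced limits are not proportional.

\begin{corollary}
Under the assumptions of Theorem~\ref{T2}, if $kp_1\ne1$ and $kp_2\ne1$, then $X$ has a
scaling transition at $\gamma_0$.
\end{corollary}

\begin{remark}
Theorems~\ref{T1}--\ref{T3} are Theorems 3.1--3.5 of \cite{PS}, regrouped. In the arXiv
version of \cite{PS} the constants $c(\gamma)$ are displayed without the factor $k!$,
which the isometry for $I_k$ requires. The kernels of $Z^\pm$ there agree with ours up
to a reflection of the noise, which does not affect the law. As in \cite{PS}, the
boundary cases $k=P$, $kp_2=1$ with $\gamma>\gamma_0$, and $kp_1=1$ with
$\gamma<\gamma_0$ are not treated.
\end{remark}

Theorem~\ref{T2} will be deduced from the following precise form of (S1).

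\begin{theorem}\label{T4}
Under the assumptions of Theorem~\ref{T2}, in each of the cases {\rm(I)--(V)}, consider
the RFs
\[
\lambda^{-H(\gamma)}S^X_{\lambda,\gamma}(x,y)\qquad\text{and}\qquad
\lambda^{-H(\gamma)}V(\lambda x,\lambda^\gamma y).
\]
As $\lambda\to\infty$, the difference of their finite-dimensional characteristic
functions and the difference of their variances tend to zero pointwise.
\end{theorem}

\section{Convolutions of generalized homogeneous functions}

Fix $x,y>0$ and let $K_\lambda:=(0,\lambda x]\times(0,\lambda^\gamma y]$. For measurable
$b\ge0$ and $K\subset K_\lambda$,
\begin{equation}\label{Sigma}
\int_K\int_Kb(z-z')\dd z\dd z'\le\frac{|K|}{|K_\lambda|}\,\Sigma_\lambda(b),
\qquad\text{where}\quad\Sigma_\lambda(b):=|K_\lambda|\int_{K_\lambda-K_\lambda}b .
\end{equation}
Call $b$ {\it negligible} if $b\le C\rho^{-k\nu}$ and $b(z)=o(\rho(z)^{-k\nu})$ as
$|z|\to\infty$.

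\begin{proposition}\label{P1}
(i) Let $0\le e\le C/\rho$ be measurable. Then $(e\star e)(z)\le C\rho(z)^{-\nu}$ for
all $z\ne0$. If in addition $Re(\delta_Rv)\to0$ for a.e.\ $v$ as $R\to\infty$, then
$(e\star e)(z)=o(\rho(z)^{-\nu})$ as $|z|\to\infty$.

(ii) Let $k<P$. In cases {\rm(I)--(V)},
$\Sigma_\lambda(\rho^{-k\nu})=O(\lambda^{2H(\gamma)})$, and
$\Sigma_\lambda(b)=o(\lambda^{2H(\gamma)})$ for every negligible $b$.
\end{proposition}

Each coordinate of $\lceil z\rceil-\lceil u\rceil$ is within $1$ of that of $z-u$. So
\eqref{rho} and \eqref{abd} give $|\alpha_z(u)|\le C/\rho_+(z-u)$. It follows that
\begin{equation}\label{basic}
r_\infty\le C\rho^{-\nu},\qquad
\langle|\alpha_z|,|\alpha_{z'}|\rangle\le\frac{C}{\rho_+(z-z')^{\nu}},\qquad
\sup_u|\alpha_z(u)\alpha_{z'}(u)|\le\frac{C}{\rho_+(z-z')} .
\end{equation}
The first two bounds come from part (i) with $e=1/\rho$, together with $a\in\ell^2$
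when $\rho(z-z')\le1$. The third holds because
$\rho_+(z-z')\le C(\rho_+(z-u)\vee\rho_+(z'-u))$. Since $\nu<1$, the third bound decays
faster than the second. This is what makes both the diagonal terms and the law of the
noise irrelevant.

\section{Kernels of the partial sums}

Let $K'_\lambda:=(0,\lfloor\lambda x\rfloor]\times(0,\lfloor\lambda^\gamma y\rfloor]$.
Under (A3)$_k$, formula \eqref{wick} gives
\begin{equation}\label{flambda}
S^X_{\lambda,\gamma}(x,y)=J_k(f_\lambda),\qquad
f_\lambda:=\int_{K'_\lambda}\alpha_z^{\otimes k}\dd z .
\end{equation}
Below, $\|f(u,\cdot)\|$ is the norm in the last $k-1$ arguments. For $k=1$ it means
$|f(u)|$.

\begin{proposition}\label{P2}
Assume (A2) and $k<P$. In cases {\rm(I)--(V)}, $\|h_{K_\lambda}\|=O(\lambda^{H(\gamma)})$
and
\[
\|f_\lambda-h_{K_\lambda}\|+\|f_\lambda-f_\lambda^\bullet\|
+\sup_u\|f_\lambda(u,\cdot)\|=o(\lambda^{H(\gamma)}).
\]
\end{proposition}

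The next fact is used only to show that $\sigma_X^2\ne0$. This is asserted in
\cite{PS}, and it needs an argument because $a$ may change sign.

\begin{proposition}\label{P3}
Assume (A2). For each $j\ge2$ there are distinct $n_1,\dots,n_j\in\Z^2$ for which the
absolutely convergent sum
$\Phi(n_1,\dots,n_j):=\sum_{m\in\Z^2}\prod_{i=1}^ja(m-n_i)$ is not zero.
\end{proposition}

\section{Proofs of Theorems \ref{T1}--\ref{T4}}

Exchanging the coordinates replaces $(\lambda,\gamma,\gamma_0)$ by
$(\lambda^\gamma,1/\gamma,1/\gamma_0)$. It turns $Z^-$ into $Z^+$ and cases (IV), (V)
into (II), (III). Here and in Sec.~7 we therefore consider only $Z^+$ and cases
(I)--(III). We write $H=H(\gamma)$.

\begin{proof}[Proof of Theorem \ref{T1}]
By Tonelli's theorem,
\[
\|h_K\|^2=\int_K\int_Kr_\infty(z-z')^k\dd z\dd z',\qquad
\|h_y^+\|^2=\int_0^y\int_0^yr_\infty(0,s-s')^k\dd s\dd s' .
\]
By \eqref{basic}, the first integral is finite if $k\nu<Q$, that is $k<P$, and the
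second is finite if $kp_2<1$. For $|K|,y>0$ the kernels are nonzero, since their
integrals $|K|(\int a_\infty)^k$ and $y(\int a_\infty)^k$ lie in $(0,\infty]$.

The increment of $V$ over a rectangle $K$ is $I_k(h_K)$. We have $h_{K+z}=\tau_zh_K$ and
$h^+_{y+s}-h^+_s=\tau_{(0,s)}h_y^+$, so stationarity of the increments follows from that
of $W$. Finally, $W(\delta_R\,\cdot)$ has the law of $R^{Q/2}W$, and
\[
h_{\delta_RK}(\delta_Ru_1,\dots,\delta_Ru_k)=R^{Q-k}h_K(\bu),\qquad
h^+_{R^{1/q_2}y}(\delta_Ru_1,\dots,\delta_Ru_k)=R^{1/q_2-k}h^+_y(\bu).
\]
Thus the dilation multiplies $V$ in law by $R^{Q-k\nu/2}$ and $Z^+$ by
$R^{1/q_2-k\nu/2}$. Take $R=\lambda^{q_1}$ and $R=\lambda^{q_2}$, respectively.
\end{proof}

The following lemma is a form of the invariance principle of \cite{rot1979,moo2010}.
We include its standard proof.

\begin{lemma}\label{L1}
Assume (A1) and $\E\vep^{2k}<\infty$. Let $g_\lambda=g_\lambda^\bullet$ be symmetric
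lattice kernels with $\|g_\lambda\|=O(1)$ and $\sup_n\|g_\lambda(n,\cdot)\|\to0$. Then
$\E\ee^{\ii J_k(g_\lambda)}-\E\ee^{\ii I_k(g_\lambda)}\to0$.
\end{lemma}

\begin{proof}
We first recall Bonami's inequality. Let $F$ be a multilinear polynomial of degree at
most $j$ in independent variables with mean $0$, variance $1$ and fourth moments at
most $M^2$, where $M\ge1$. Then
\begin{equation}\label{bonami}
\|F\|_4^2\le(4M)^j\|F\|_2^2 .
\end{equation}
To see this, write $F=U+\eta D$, where $\eta$ is the last variable and $D$ has degree at
most $j-1$. Since $|\E\eta^3|\le M$ and $4M|UD^3|\le2U^2D^2+2M^2D^4$,
\[
\E F^4\le\E U^4+8\E U^2D^2+3M^2\E D^4\le(\|U\|_4^2+4M\|D\|_4^2)^2 .
\]
As $\|F\|_2^2=\|U\|_2^2+\|D\|_2^2$, induction on the number of variables gives
\eqref{bonami}.

Now let $g=g^\bullet$ be symmetric and finitely supported, and put
$d_n:=\|g(n,\cdot)\|$. Replace the $\vep(n)$ in $J_k(g)$ by the $\zeta(n)$, one site at
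a time. The step at $n$ changes $U+\vep(n)D$ into $U+\zeta(n)D$, where $(U,D)$ is
independent of $(\vep(n),\zeta(n))$ and $\E D^2=k\,k!\,d_n^2$. Moreover
$\E|D|^3\le Cd_n^3$: for $k=1$ the variable $D$ is constant, and for $k\ge2$ we have
$\E\vep^4<\infty$, so \eqref{bonami} applies.

The expectation of $\ee^{\ii U}(1+\ii\eta D-\eta^2D^2/2)$ is the same for
$\eta=\vep(n)$ and $\eta=\zeta(n)$. It differs from $\E\ee^{\ii(U+\eta D)}$ by at most
\[
\E(|\eta D|^2\wedge|\eta D|^3)\le Cd_n^2\,\E(\eta^2\wedge d_n|\eta|^3),
\]
as one sees by conditioning on $\eta$. Summing over $n$, with $d_*:=\sup_nd_n$, we get
\[
|\E\ee^{\ii J_k(g)}-\E\ee^{\ii I_k(g)}|\le
C\|g\|^2\big(\E(\vep^2\wedge d_*|\vep|^3)+d_*\big).
\]
This extends to infinitely supported $g$ by restricting $g$ to growing cubes, which
increases neither $\|g\|$ nor $d_*$. The last factor tends to $0$ with $d_*$, by
dominated convergence.
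\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Assume (A3)$_k$. Since $J_k$ and $I_k$ are bounded, \eqref{flambda} and
Proposition~\ref{P2} give
\[
\|S^X_{\lambda,\gamma}(x,y)-J_k(f^\bullet_\lambda)\|_2=o(\lambda^H),\qquad
\|V(\lambda x,\lambda^\gamma y)-I_k(f^\bullet_\lambda)\|_2=o(\lambda^H).
\]
The variables $J_k(f_\lambda^\bullet)$ and $I_k(f_\lambda^\bullet)$ have the same
variance, which is $O(\lambda^{2H})$. This proves the claim about variances. Let
$g_\lambda$ be a fixed linear combination of the kernels $\lambda^{-H}f_\lambda^\bullet$
belonging to finitely many points $(x,y)$. By Proposition~\ref{P2} it satisfies the
hypotheses of Lemma~\ref{L1}. This proves the claim about characteristic functions.

Under (A4)$_k$, the RF $\He_k(Y)$ satisfies (A3)$_k$. Put $X':=X-\He_k(Y)$ and
$r_Y(n):=\E Y(0)Y(n)$. Recall that $|r_Y|\le1$ and
\begin{equation}\label{herm}
\E\,\He_i(Y(0))\He_j(Y(n))=\mathbf 1(i=j)\,j!\,r_Y(n)^j .
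\end{equation}
Hence, by \eqref{basic},
\[
|\E X'(\lceil z\rceil)X'(\lceil z'\rceil)|\le C|\langle\alpha_z,\alpha_{z'}\rangle|^{k+1}
\le C\rho_+(z-z')^{-(k+1)\nu}.
\]
The function $\rho_+^{-(k+1)\nu}$ is negligible. So
$\Var S^{X'}_{\lambda,\gamma}(x,y)=o(\lambda^{2H})$ by \eqref{Sigma} and
Proposition~\ref{P1}(ii), and $X'$ may be discarded.
\end{proof}

All Gaussian limits below come from one lemma. Its index set is $\Z^d$, where either
$d=2$, or $d=1$ and $\Z$ is identified with $\{0\}\times\Z$. Fix one of the noises
$\vep$, $W$. Call a vector-valued RF $\xi$ {\it local} if, for some $m$, each $\xi(n)$
is the same centred square integrable functional of the noise in the window
$n+(-m,m]^2$. Call $\xi$ {\it approximable} if it is a limit of local RFs in the seminorm
\[
[\xi]:=\sup_F\,(\#F)^{-1/2}\Big\|\sum_{n\in F}\xi(n)\Big\|_2 ,
\]
where $F$ runs over the finite nonempty subsets of $\Z^d$. The approximable RFs form a
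linear space, closed in this seminorm. A centred stationary scalar RF satisfies
$[\xi]^2\le\sum_n|\E\xi(0)\xi(n)|$.

\begin{lemma}\label{L2}
(i) Let $T$ be $J_k$ or $I_k$, and let $f$ be a kernel in its domain such that
$\sum_{n\in\Z^d}\langle|f|,\tau_n|f|\rangle<\infty$. Then the RF $T(\tau_nf)$,
$n\in\Z^d$, is approximable.

(ii) Let $\xi$ be centred, stationary and approximable, and let
$\Gamma:=\sum_n\E\xi(0)\xi(n)^\top$ converge absolutely. As $\min_iN_i\to\infty$, the RFs
\[
(N_1\cdots N_d)^{-1/2}\sum_{n\in\Z^d\cap\prod_i(0,N_iy_i]}\xi(n),\qquad y\in(0,\infty)^d,
\]
converge to the centred Gaussian RF with covariance $\Gamma\prod_i(y_i\wedge y_i')$, in
finite-dimensional distributions and in covariance.
\end{lemma}

\begin{proof}
(i) Let $g_m$ equal $f$ outside $(-m,m]^{2k}$ and $0$ inside. The RF
$T(\tau_n(f-g_m))$ is local, and
\[
\Big\|\sum_{n\in F}T(\tau_ng_m)\Big\|_2^2\le C\Big\|\sum_{n\in F}\tau_ng_m\Big\|^2
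\le C\,\#F\sum_{n\in\Z^d}\langle|g_m|,\tau_n|f|\rangle .
\]
The last series tends to $0$ as $m\to\infty$, by dominated convergence.

(ii) The covariances converge by dominated convergence. If $[\xi-\xi']\le\epsilon$, the
normalized sums of $\xi$ and $\xi'$ differ in $L^2$ by at most
$\epsilon(y_1\cdots y_d)^{1/2}$, uniformly in the $N_i$. In particular, the matrices
$\Gamma$ of local approximants converge to that of $\xi$. So it suffices to treat a local
$\xi$, where the claim is the classical theorem for finitely dependent variables (cf.\
\cite{hr1948}).

To recall its proof, tile $\Z^d$ by cubes of side $L>2m$, and keep in each a subcube of
side $L-2m$ in the same position. The sums over these subcubes are i.i.d., with
covariance $L^d\Gamma_L$, where $\Gamma_L\to\Gamma$ as $L\to\infty$. In each summation
rectangle, the sites outside the complete subcubes form a fraction $O(1/L)+o(1)$ of all
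sites. Since $[\xi]<\infty$, their normalized sum has variance $O(1/L)+o(1)$. Apply the
multivariate central limit theorem to the i.i.d.\ sums, and then let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem~\ref{T4} we may replace $S^X_{\lambda,\gamma}(x,y)$ by
$V(\lambda x,\lambda^\gamma y)$.

\smallskip\noindent{\it Case} (I). This is \eqref{ss}.

\smallskip\noindent{\it Case} (II). Put $\eta:=\lambda^{1-\gamma/\gamma_0}\to0$. By
\eqref{ss} with $\lambda^{\gamma/\gamma_0}$ in place of $\lambda$,
\[
\lambda^{-H}V(\lambda x,\lambda^\gamma y)\eqfdd\eta^{-1}V(\eta x,y)
=I_k\Big(\int_0^x\tau_{(\eta t,0)}h_y^+\dd t\Big).
\]
Translations are continuous in $L^2(\R^{2k})$, so the last kernel converges to $xh^+_y$
in norm. Hence $\eta^{-1}V(\eta x,y)\to xZ^+(y)$ in $L^2(\Omega)$. In this case and the
previous one, $0<c(\gamma)<\infty$ by Theorem~\ref{T1}.

\smallskip\noindent{\it Case} (III). Put $N:=\lambda^{\gamma-\gamma_0}\to\infty$. By
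\eqref{ss},
\[
\lambda^{-H}V(\lambda x,\lambda^\gamma y)\eqfdd N^{-1/2}V(x,Ny).
\]
Let $g_x:=h_{(0,x]\times(-1,0]}$ and $\xi_x(j):=I_k(\tau_{(0,j)}g_x)$, $j\in\Z$. Since
the kernels are nonnegative, $V(x,Ny)$ differs from $\sum_{1\le j\le Ny}\xi_x(j)$ by at
most $\|V(x,1)\|_2$ in $L^2$.

We have $r_\infty(-z)=r_\infty(z)$ and $r_\infty(\delta_Rz)=R^{-\nu}r_\infty(z)$.
Therefore, for $t\ne0$,
\[
\int_\R r_\infty(t,s)^k\dd s=|t|^{\gamma_0-kp_1}\int_\R r_\infty(1,s)^k\dd s .
\]
The last integral is finite by \eqref{basic}, as $kp_2>1$. The exponent
$\gamma_0-kp_1=2H_1^+-2$ lies in $(-1,0)$ because $1/p_2<k<P$. Consequently
\[
\sum_{j\in\Z}\E\xi_x(0)\xi_{x'}(j)=k!\sum_{j\in\Z}\langle g_x,\tau_{(0,j)}g_{x'}\rangle
=k!\int_0^x\!\int_0^{x'}\!\!\int_\R r_\infty(t-t',s)^k\dd s\dd t'\dd t
=c_+R_{H_1^+}(x,x'),
\]
with $c_+<\infty$. All terms of the series are nonnegative, so
$c_+\ge\E V(1,1)^2>0$. By Lemma~\ref{L2}(i) each $\xi_x$ is approximable. Now apply
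Lemma~\ref{L2}(ii) with $d=1$ to $(\xi_{x_1},\dots,\xi_{x_l})$, for arbitrary
$x_1,\dots,x_l$. The limiting covariance is $c_+R_{H_1^+}(x,x')(y\wedge y')$, as
required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Assume (A3)$_k$, so that $X(n)=J_k(\tau_nf)$ with $f:=\alpha_0^{\otimes k}$. Since
$k\nu>Q$, \eqref{basic} gives
\begin{equation}\label{srd}
\sum_n|r_Y(n)|^k\le\sum_n\langle|f|,\tau_n|f|\rangle\le C\sum_n\rho_+(n)^{-k\nu}<\infty .
\end{equation}
Let $F_N:=\{1,\dots,N\}^2$. Applying \eqref{bessel} to $\sum_{n\in F_N}\tau_n|f|$ shows
that $\sum_{n,n'\in F_N}|\E X(n)X(n')|\le CN^2$. Divide by $N^2$ and use Fatou's lemma to
get $\sum_n|\E X(0)X(n)|<\infty$. Lemma~\ref{L2}, with $d=2$ and
$(N_1,N_2)=(\lambda,\lambda^\gamma)$, now gives both limits.

To prove positivity, note that $k>P>1$ and take $n_1,\dots,n_k$ from
Proposition~\ref{P3}. Put $g_N:=\sum_{m\in F_N}\tau_mf$. Then
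$g_N(n_1+n,\dots,n_k+n)=\sum_{m\in F_N-n}\prod_ia(m-n_i)$. This is bounded, and it is
close to $\Phi(n_1,\dots,n_k)$ when $n\in F_N$ is far from the boundary of $F_N$. Hence
\[
\frac{\E J_k(g_N)^2}{N^2}\ge\frac{\|g_N^\bullet\|^2}{N^2}
\ge\frac1{N^2}\sum_{n\in F_N}g_N(n_1+n,\dots,n_k+n)^2\to\Phi(n_1,\dots,n_k)^2>0 .
\]
The left-hand side tends to $\sigma_X^2$.

Under (A4)$_k$, each $\He_j(Y)$ with $j\ge k$ is approximable, by the case just treated.
By \eqref{herm}, the covariance of $\sum_{j\ge M}c_j\He_j(Y)/j!$, $M\ge k$, is bounded in
absolute value by $|r_Y|^k\sum_{j\ge M}c_j^2/j!$. In view of \eqref{srd}, taking $M=k$
shows that $X$ has absolutely summable covariances, and letting $M\to\infty$ shows that
$X$ is approximable. So Lemma~\ref{L2}(ii) applies. Finally,
$\sigma_X^2\ge\sigma^2_{\He_k(Y)}>0$ by the orthogonality in \eqref{herm}.
\end{proof}

\section{Proofs of Propositions \ref{P1}, \ref{P2} and \ref{P3}}

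\begin{proof}[Proof of Proposition \ref{P1}]
(i) Let $R:=\rho(z)$. Of the two points $u$ and $u+z$, call $v$ the one where $\rho$ is
smaller. By \eqref{rho}, the value of $\rho$ at the other is at least
$(\rho(v)\vee R)/C$. Hence
\[
(e\star e)(z)\le C\int\frac{e(v)}{\rho(v)\vee R}\dd v
=CR^{-\nu}\int\frac{Re(\delta_Rv)}{\rho_+(v)}\dd v .
\]
The last integrand is at most $C/(\rho\rho_+)$, which is integrable because $1<Q<2$.
This proves the first claim, and dominated convergence proves the second.

(ii) We bound the integral of $\rho^{-k\nu}=|t|^{-kp_1}\wedge|s|^{-kp_2}$ over
$K_\lambda-K_\lambda$. Note that $k<P$ means $1+\gamma_0-kp_1>0$.
In case (I) the integral equals $C\lambda^{1+\gamma_0-kp_1}$, by homogeneity.
In case (II), bounding the integrand by $|s|^{-kp_2}$ gives
$C\lambda^{1+\gamma(1-kp_2)}$.
In case (III), integrating over all $s\in\R$ gives $C|t|^{\gamma_0-kp_1}$, and then
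integrating over $t$ gives $C\lambda^{1+\gamma_0-kp_1}$.
In each case the exponent of $\lambda$ is positive and equals $2H-1-\gamma$. Thus
$\Sigma_\lambda(\rho^{-k\nu})\le C\lambda^{2H}$ and $2H>1+\gamma$.

If $b$ is negligible and $\epsilon>0$, then $b$ is at most $\epsilon\rho^{-k\nu}$ plus an
integrable function. So
$\Sigma_\lambda(b)\le C\epsilon\lambda^{2H}+C_\epsilon\lambda^{1+\gamma}$, which proves
the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
For measurable $\phi_i\ge0$ and $K\subset K_\lambda$, Tonelli's theorem and
\eqref{Sigma} give
\begin{equation}\label{ton}
\int_{\R^{2k}}\Big(\int_K\prod_{i=1}^k\phi_i(z-u_i)\dd z\Big)^2\dd\bu
\le\frac{|K|}{|K_\lambda|}\,\Sigma_\lambda\Big(\prod_{i=1}^k(\phi_i\star\phi_i)\Big).
\end{equation}
Take all $\phi_i=a_\infty$, and $K=K_\lambda$ or $K=K_\lambda\setminus K'_\lambda$. By
\eqref{basic} and Proposition~\ref{P1}(ii), $\|h_{K_\lambda}\|=O(\lambda^H)$ and
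$\|h_{K_\lambda}-h_{K'_\lambda}\|=o(\lambda^H)$.

Next put $e(v):=\max\{|a(n)-a_\infty(v)|:n\in\Z^2\cap(v+[-1,1]^2)\}$. By \eqref{abd} and
\eqref{alim}, $e$ satisfies both hypotheses of Proposition~\ref{P1}(i). Changing one
factor at a time gives
\[
\Big|\prod_i\alpha_z(u_i)-\prod_ia_\infty(z-u_i)\Big|
\le C\sum_ie(z-u_i)\prod_{j\ne i}\rho(z-u_j)^{-1}.
\]
So \eqref{ton} yields
$\|f_\lambda-h_{K'_\lambda}\|^2\le C\,\Sigma_\lambda\big((e\star e)\rho^{-(k-1)\nu}\big)$.
The function $(e\star e)\rho^{-(k-1)\nu}$ is negligible, so this is $o(\lambda^{2H})$.

For the other two terms, expand the squares. We get
\[
\|f_\lambda(u,\cdot)\|^2=\int_{K'_\lambda}\int_{K'_\lambda}
\alpha_z(u)\alpha_{z'}(u)\,\langle\alpha_z,\alpha_{z'}\rangle^{k-1}\dd z\dd z' .
\]
For $k=1$ we have $f_\lambda=f^\bullet_\lambda$. For $k\ge2$, by symmetry,
\[
\|f_\lambda-f_\lambda^\bullet\|^2\le\binom k2\sum_{\bn:\,n_1=n_2}f_\lambda(\bn)^2
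=\binom k2\int_{K'_\lambda}\int_{K'_\lambda}
\langle\alpha_z^2,\alpha_{z'}^2\rangle\langle\alpha_z,\alpha_{z'}\rangle^{k-2}\dd z\dd z' .
\]
By \eqref{basic}, both integrands are bounded in absolute value by
\[
\sup_v|\alpha_z(v)\alpha_{z'}(v)|\ \langle|\alpha_z|,|\alpha_{z'}|\rangle^{k-1}
\le C\rho_+(z-z')^{-1-(k-1)\nu}.
\]
Since $\nu<1$, the function $\rho_+^{-1-(k-1)\nu}$ is negligible. Thus both integrals are
$o(\lambda^{2H})$, the first uniformly in $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
The sums converge absolutely because $a\in\ell^2$. We use induction on $j$. For $j=2$ we
have $\Phi(0,n)=r_Y(n)$. If this vanished for all $n\ne0$, then
$\Var S^Y_{\lambda,\gamma_0}(1,1)$ would be $O(\lambda^{1+\gamma_0})$. That contradicts
case (I) of Theorem~\ref{T2} with $k=1<P$, whose proof does not use the present
proposition.

Suppose that $\Phi(n_1,\dots,n_j)\ne0$ for some distinct $n_i$. Put
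$b(m):=\prod_{i\le j}a(m-n_i)$, so that $b\in\ell^1$, and let
\[
\psi(u):=\Phi(n_1,\dots,n_j,\lceil u\rceil)=\sum_mb(m)\alpha_m(u).
\]
For fixed $m$ we have $|\alpha_m|\le C_m/\rho$. So \eqref{alim} and dominated convergence
give, as $R\to\infty$,
\[
\mu_R(m):=R^{1-Q}\int_{\rho\le R}\alpha_m(u)\dd u
=\int_{\rho\le1}R\alpha_m(\delta_Ru)\dd u\ \to\ \mu:=\int_{\rho\le1}a_\infty>0 .
\]
Splitting the first integral according to whether $\rho(m-u)\le R$ shows that
$|\mu_R(m)|\le CR^{1-Q}(\int_{\rho\le R}\rho^{-1}+4R^{Q-1})\le C$, uniformly in $m$ and
$R$. Therefore
\[
R^{1-Q}\int_{\rho\le R}\psi=\sum_mb(m)\mu_R(m)\ \to\ \mu\,\Phi(n_1,\dots,n_j)\ne0 .
\]
Since $Q>1$, the step function $\psi$ is not integrable. It is therefore nonzero at
infinitely many lattice points, and any of these other than $n_1,\dots,n_j$ can serve as
$n_{j+1}$.
\end{proof}

\end{document}
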